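\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[left=3cm,right=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cla}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Case}[1]{\par\medskip\noindent\textbf{Case #1.}}

\begin{document}

\title{The forbidden subgraphs that force 2-factors in tough graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all graphs $H$ such that every $\frac32$-tough $H$-free graph on at least three vertices has a 2-factor. They are the induced subgraphs of $K_{1,4}$ and of five linear forests. This extends Sanka's theorem for $H=P_4\cup P_{10}$. We also characterize the graphs $H$ for which some toughness below 2 forces a 2-factor in $H$-free graphs, and we find the sharp toughness bound for all but finitely many $H$.
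\end{abstract}

\section{Introduction}\label{sec:intro}

We first fix the notation, following \cite{Diestel} for standard terms. Graphs are finite and simple, while multigraphs may have parallel edges but no loops. The order, the number of components and the independence number of a graph $G$ are written $|G|$, $\omega(G)$ and $\alpha(G)$, and $N_G(x)$ is the neighborhood of a vertex $x$. We write $G\cup H$ for the disjoint union, $kG$ for the union of $k$ disjoint copies of $G$, and $P_n$ and $C_n$ for the path and the cycle of order $n$. A {\it linear forest} is a disjoint union of paths, and a {\it star} is a graph $K_{1,r}$ with $r\ge0$. A graph with no induced copy of $H$ is {\it $H$-free}. A {\it $2$-factor} is a 2-regular spanning subgraph.

A graph $G$ is {\it $t$-tough} if $|W|\ge t\,\omega(G-W)$ whenever $W\subset V(G)$ and $\omega(G-W)\ge2$. The supremum of such $t$ is the {\it toughness} $t(G)$. Thus a non-complete $t$-tough graph is $\lceil 2t\rceil$-connected.

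Chv\'atal \cite{Chvatal} defined toughness and conjectured that sufficiently tough graphs are hamiltonian. The corresponding question for 2-factors was answered by Enomoto, Jackson, Katerinis and Saito.

\begin{thm}[\cite{EJKS}, 1985]\label{thm:EJKS}
All $2$-tough graphs of order at least three have a $2$-factor, and $2$ cannot be replaced by a smaller constant.
\end{thm}

In restricted classes a smaller constant may suffice. Bauer, Katona, Kratsch and Veldman \cite{BKKV} showed that $\frac32$ is enough for graphs with no induced cycle of length more than five. On the other hand, there are $2P_2$-free graphs with no 2-factor whose toughness tends to $\frac32$ \cite{Chvatal}. Sanka asked how large a forbidden subgraph can be if $\frac32$ is still to suffice, and obtained the following.

\begin{thm}[\cite{Sanka}, 2023]\label{thm:Sanka}
If a graph of order at least three is $\frac32$-tough and $(P_4\cup P_{10})$-free, then it has a $2$-factor.
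\end{thm}

Sanka also observed that neither path can be lengthened, because the examples of Bauer and Schmeichel \cite{BS} are $2P_5$-free. Grimm, Johnsen and Shan \cite{GJS} found the sharp toughness bound for each forbidden linear forest of order 5, 6 or 7. Xu and Zhou \cite{XZ} treated forests such as $P_7\cup kP_1$ under a connectivity assumption that grows with $k$. Recently, Shan proved that forbidding a triangle does not lower the constant 2.

\begin{thm}[\cite{Shan}, 2026]\label{thm:Shan}
There are triangle-free graphs with no $2$-factor whose toughness is arbitrarily close to $2$.
\end{thm}

Our first result solves Sanka's problem for all forbidden subgraphs.

\begin{thm}\label{thm:main1}
Let $H$ be a graph. Every $\frac32$-tough $H$-free graph on at least three vertices has a $2$-factor if and only if $H$ is an induced subgraph of one of
\begin{gather*}
P_{10}\cup P_4\cup2P_1,\qquad P_7\cup2P_4\cup P_1,\qquad 4P_4,\\
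P_9\cup P_3\cup3P_1,\qquad P_7\cup2P_3\cup2P_1,\qquad K_{1,4}.
\end{gather*}
\end{thm}

For instance, a $\frac32$-tough graph of order at least three with independence number at most 9 has a 2-factor, and 9 is best possible.

Our second result concerns toughness above $\frac32$. Let $\tau(H)$ be the supremum of $t(G)$ over all $H$-free graphs $G$ of order at least three with no 2-factor (or 0 if there is none). Then $\tau(H)\le2$ by Theorem \ref{thm:EJKS}. For $n\ge12$, we call $H$ {\it $n$-admissible} if it is an induced subgraph of one of
\begin{equation}\label{eq:three}
P_{10}\cup3P_4\cup(n-10)P_1,\quad P_7\cup4P_4\cup(n-11)P_1,\quad 6P_4\cup(n-12)P_1,
\end{equation}
and {\it admissible} if it is $n$-admissible for some $n$.

\begin{thm}\label{thm:main2}
The following statements hold.
\begin{enumerate}[$(i)$]
\item $\tau(H)<2$ if and only if $H$ is a star or is admissible.
\item For $r\ge5$ we have $\tau(K_{1,r})\le2-\frac2{r-1}$, with equality if $r=5$ or $r\ge22$.
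\item Let $H$ be admissible but not $65$-admissible, and let $N$ be the largest odd integer such that $H$ is not $N$-admissible. Write $N=5p+2(5-j)$ with $p$ odd and $1\le j\le5$. Then
\[\tau(H)=2-\frac{j}{jp+1}.\]
\end{enumerate}
\end{thm}

This gives $\tau(H)$ for all but finitely many graphs $H$. The graphs for which we do not determine it are among the 65-admissible forests and the stars $K_{1,r}$ with $r\le21$.

In Section \ref{sec:pre} we use Tutte's theorem to turn the search for induced linear forests into a search for rainbow subgraphs. Sections \ref{sec:proof1} and \ref{sec:proof2} prove the sufficiency in Theorem \ref{thm:main1} and the upper bounds in Theorem \ref{thm:main2}, without using Theorem \ref{thm:Sanka}. The examples in Section \ref{sec:ex} complete both proofs.

\section{Tutte's 2-factor theorem and lemmas on frames}\label{sec:pre}

For disjoint $S,T\subset V(G)$, a component of $G-(S\cup T)$ is {\it odd} or {\it even} according to the parity of the number of edges joining it to $T$. Let $o(S,T)$ count the odd components, and put
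\[\eta(S,T)=2|S|-2|T|+\sum_{x\in T}|N_G(x)\setminus S|-o(S,T).\]

\begin{thm}[\cite{Tutte}, 1952]\label{thm:Tutte}
A graph has no $2$-factor if and only if $\eta(S,T)\le-2$ for some disjoint vertex sets $S$ and $T$.
\end{thm}

\begin{lem}[\cite{KS}; see also \cite{GJS}]\label{lem:KS}
Among the pairs with $\eta(S,T)\le-2$, choose one with $|S|$ maximum and then $|T|$ minimum. Then $T$ is independent and has no neighbor in an even component. Moreover, the edges between $T$ and any one odd component form a matching.
\end{lem}

Until the end of Section \ref{sec:proof2}, we assume $\frac32\le t<2$ and put $\eps=2-t$.

\begin{defn}
A {\it frame} is a graph $F$ with an independent set $T$ such that each vertex of $F-T$ has exactly one neighbor in $T$, and each vertex of $T$ has at most one neighbor in each component of $F-T$. Renaming the vertices of a component of $F-T$ by their neighbors in $T$ gives a connected graph $C$ with $V(C)\subset T$, which we call a {\it color}. Different components count as different colors. For $x\in V(C)$, the neighbor of $x$ in this component is denoted by $x_C$. Let
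\[m=m(F)=|T|-1-\sum_C\lfloor|C|/2\rfloor.\]
We call $F$ a {\it $t$-frame} if $m\ge1$ and $m+|W|\ge t\,\omega(F-W)$ whenever $\omega(F-W)\ge2$.
\end{defn}

In a frame, let $h$ be the number of colors and $d(x)$ the number of colors containing $x\in T$. We put
\begin{gather*}
n=|T|,\qquad n_1=|\{x\in T\mid d(x)=1\}|,\\
T^-=\{x\in T\mid d(x)\le2\},\qquad q=\sum_{x\in T\setminus T^-}(d(x)-2).
\end{gather*}
Let $\nu\ge0$ be the maximum of $h-|J\cap T^-|$ over the sets $J$ obtained by choosing one vertex from each color, where the choices need not be distinct. If all colors have odd order at least 3, then $\sum_xd(x)=\sum_C|C|$ and $|C|\le3\lfloor|C|/2\rfloor$ give
\begin{align}
2m&=h-2+\sum_{x\in T}(2-d(x)),\label{eq:m}\\
3m+3&\le\sum_{x\in T}(3-d(x)).\label{eq:3m}
\end{align}

We now pass from a graph to a frame. The edges of the colors play the role of the basic paths in \cite{Sanka}.

\begin{lem}\label{lem:frame}
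Let $G$ be a $t$-tough graph of order at least three with no $2$-factor. Then there is a $t$-frame $F$, all of whose colors have odd order at least $3$, with the following properties.
\begin{enumerate}[$(i)$]
\item Every induced linear forest of $F$ has an induced copy in $G$.
\item If $G$ is $\kappa$-connected and $K_{1,r}$-free, then $\sum_{x\in T}\max\{\kappa-d(x),0\}\le(r-1)m$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $(S,T)$ as in Lemma \ref{lem:KS}. As in \cite{Sanka}, an odd component is {\it weak} if it sends just one edge to $T$, and {\it strong} otherwise. To {\it eliminate} a vertex is to make its neighborhood a clique and then delete it. Start with the subgraph induced by $T$ and the strong components, and eliminate in turn the vertices of strong components with no neighbor in $T$. The result is a frame $F$ with one color, of odd order at least 3, for each strong component. Since
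\[-2\ge\eta(S,T)=2|S|-2|T|+\sum_C(|C|-1),\]
we have $|S|\le m$.

Let $W\subset V(F)$. A path of $G-S-W$ between vertices of $F$ enters no weak or even component, so its ends lie in one component of $F-W$. Hence $\omega(G-S-W)\ge\omega(F-W)$, which gives the inequality required of a $t$-frame. Also, $G$ is 3-connected. If $S=\emptyset$, then there is no weak component and $d(x)=|N_G(x)|\ge3$ for all $x\in T$, contrary to \eqref{eq:3m}. Thus $m\ge|S|\ge1$.

For $(i)$, let $L$ be an induced linear forest of the graph obtained by eliminating a vertex $v$. It contains at most two neighbors of $v$. If $L$ was not induced before the elimination, then subdividing its one new edge by $v$ gives a linear forest that was. This forest has an induced copy of $L$, and $(i)$ follows by induction.

For $(ii)$, let $K_x$ consist of $x\in T$ and the weak components adjacent to $x$. No edge joins two of these sets, and there are $n\ge m+1\ge2$ of them. So $K_x$ has at least $\kappa$ outside neighbors, of which all but $d(x)$ lie in $S$. Each vertex of $S$ has neighbors in at most $r-1$ sets $K_x$, and $(ii)$ follows.
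\end{proof}

\begin{lem}\label{lem:reduced}
Every $t$-frame has an induced subgraph that is a $t$-frame in which
\begin{enumerate}[$(i)$]
\item each color $C$ has odd order, minimum degree at least $2$, and $\alpha(C)\le(|C|-1)/2$;
\item $d(x)\ge1$ for all $x\in T$; and
\item each color contains at most one vertex $x$ with $d(x)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F$ be a smallest induced subgraph that is a $t$-frame. No color has order 1, for its vertex $x_C$ could be deleted. Let $\emptyset\ne D\subset V(C)$. If deleting $\{x_C\mid x\in D\}$ increased $m$ by at least $|D|$, we would get a smaller $t$-frame. Hence
\[|D|+\sum_{C'}\lfloor|C'|/2\rfloor>\lfloor|C|/2\rfloor,\]
where $C'$ runs over the components of $C-D$. Taking for $D$ a single vertex shows that $|C|$ is odd. Taking the neighbor of a vertex of degree 1 shows that no such vertex exists. Taking the complement of a maximum independent set gives the bound on $\alpha(C)$.

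If $d(x)=0$, then $F$ is disconnected, so $m\ge3$ and $F-x$ is a $t$-frame. Finally, suppose that $d(x)=d(y)=1$ for distinct $x,y\in V(C)$. Deleting $x_C$ shows that $m\ge2$. The frame $F'=F-\{x,y,x_C,y_C\}$ has $m(F')\ge m-1$, and
\[m(F')+|W|\ge t\bigl(\omega(F'-W)+2\bigr)-3\ge t\,\omega(F'-W)\]
for all $W\subset V(F')$. This again contradicts minimality.
\end{proof}

We call a $t$-frame with these three properties {\it reduced}. For such a frame, \eqref{eq:m} reads
\begin{equation}\label{eq:mred}
2m=h-q-2+n_1.
\end{equation}

\begin{lem}\label{lem:h}
A reduced $t$-frame satisfies the following.
\begin{enumerate}[$(i)$]
\item $h\ge q+4$, with equality only if $n_1=0$. If $t>\frac32$, then $h\ge q+6$.
\item $\nu\ge1$, and $\nu\ge3$ if $q\ge1$. If $\nu=1$, then some $h-1$ colors are pairwise disjoint.
\end{enumerate}
\end{lem}

\begin{proof}
If $n_1\ge1$, delete the neighbors of the vertices $x\in T$ with $d(x)=1$. By \eqref{eq:mred},
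\[h-q-2+3n_1=2(m+n_1)\ge2t(n_1+1).\]
So $h-q\ge5$, strictly if $t>\frac32$. If $n_1=0$, then $h-q=2m+2\ge4$. In this case some $x$ has $d(x)=2$ by \eqref{eq:3m}. Deleting its neighbors gives $m+2\ge2t$, so $m\ge2$ if $t>\frac32$. This proves $(i)$.

A vertex in three colors gives $\nu\ge3$. Every color meets another one, so $\nu\ge1$. If $\nu=1$, then the intersection graph of the colors has no two disjoint edges. It has at least four vertices and none is isolated, so it is a star.
\end{proof}

For a set $Y$ of colors, let $V(Y)=\bigcup_{C\in Y}V(C)$. Put $\iota(Y)=1$ if some $x\in T\setminus V(Y)$ has $d(x)\ge2$, and $\iota(Y)=0$ otherwise. The cuts in the next proof are related to those used in \cite{Sanka,XZ}.

\begin{lem}\label{lem:cut}
Let $F$ be a $t$-frame whose colors have odd order at least $3$. Then
\begin{equation}\label{eq:all}
m+2+\nu\le\eps(|T^-|+\nu).
\end{equation}
Moreover, let $Y$ be a set of colors, and choose a nonempty independent set $I_C$ of each $C\in Y$. Put $A=\sum|I_C|$, $J=\bigcup I_C$ and $\iota=\iota(Y)$, and suppose that $A+\iota\ge2$. Then
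\begin{equation}\label{eq:many}
2t(A+\iota)\le h+q-2+2\eps|V(Y)|+2(t-1)|J|.
\end{equation}
If in addition every $I_C$ is a single vertex, then
\begin{equation}\label{eq:one}
3(|Y|+\iota)\le h-2+|V(Y)|+|J\cap T^-|.
\end{equation}
\end{lem}

\begin{proof}
Let $Z=V(Y)\cup\{x\in T\mid d(x)\le1\}$. For each $x\in Z$, put into $W$ all neighbors $x_C$ of $x$ except those with $C\in Y$ and $x\in I_C$. Put $x$ itself into $W$ if it lies in at least two sets $I_C$. Then $|W|\le\sum_{x\in Z}d(x)-|J|$. In $F-W$ the vertices of $Z\setminus J$ are isolated, and each of the $A$ excepted vertices $x_C$ lies in its own component, $\{x_C\}$ or $\{x_C,x\}$. If $\iota=1$, there is a further component. So \eqref{eq:m} gives
\[2t(|Z|-|J|+A+\iota)\le2(m+|W|)\le h-2+\sum_{x\in Z}(2+d(x))-2|J|.\]
The number $2+d(x)-2t=2\eps+d(x)-2$ is at most 0 when $d(x)\le1$, and \eqref{eq:many} follows.

Now let every $I_C$ be a single vertex. For $x\in Z\cap T^-$ we use the same rule, but for $x\in Z\setminus T^-$ we put only $x$ into $W$. If $I_C=\{x\}$, then the component of $F-W$ containing $x_C$ lies in $\{x\}\cup\{y_C\mid y\in V(C)\}$. Hence
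\begin{align*}
|W|&=\sum_{x\in Z\cap T^-}d(x)-|J\cap T^-|+|Z\setminus T^-|,\\
\omega(F-W)&\ge|Z\cap T^-|-|J\cap T^-|+|Y|+\iota.
\end{align*}
From $3\omega(F-W)\le2(m+|W|)$ and \eqref{eq:m} we obtain
\[3(|Y|+\iota)\le h-2+\sum_{x\in Z\cap T^-}(d(x)-1)+\sum_{x\in Z\setminus T^-}(4-d(x))+|J\cap T^-|,\]
which implies \eqref{eq:one}.

Finally, apply the second construction to the set of all colors, with $|J\cap T^-|=h-\nu$. Then $\omega(F-W)\ge|T^-|+\nu$, and \eqref{eq:m} gives $2m+|W|\le2|T^-|+\nu-2$. As $m\ge1$, we have $|T^-|+\nu\ge2$. Thus $t(|T^-|+\nu)\le2|T^-|+\nu-2-m$, which is \eqref{eq:all}.
\end{proof}

A graph $R$ with $V(R)\subset T$ is {\it rainbow} if its edges are chosen from distinct colors, which are said to be {\it used} by $R$. Suppose that $R=P_{c_1+1}\cup\dots\cup P_{c_k+1}$ is rainbow. Take $T$ together with $x_C$ and $y_C$ for each edge $xy$ of $R$, where $C$ is its color. These vertices induce in $F$ the linear forest
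\begin{equation}\label{eq:lift}
P_{3c_1+1}\cup\dots\cup P_{3c_k+1}\cup(n-|R|)P_1.
\end{equation}
In the remaining lemmas of this section, $F$ is a reduced $t$-frame.

\begin{lem}\label{lem:path}
There is a rainbow $P_4$.
\end{lem}

\begin{proof}
Suppose not. Let $xy$ be an edge of a color $C$ with $d(x),d(y)\ge2$. Assume that a color $C_1$ contains $x$ but not $y$. Choose a color $C_2\ne C$ containing $y$, then $y'\in N_{C_2}(y)\setminus\{x\}$, and then $x'\in N_{C_1}(x)\setminus\{y'\}$. The path $x'xyy'$ is rainbow, a contradiction. So $x$ and $y$ lie in the same colors.

Delete from $F$ the neighbors of the vertices $x\in T$ with $d(x)=1$. Besides these $n_1$ vertices, let $k$ components remain. By Lemma \ref{lem:reduced}, each such component $K$ has at least two vertices in $T$. By the previous paragraph, all its vertices in $T$ lie in the same $d_K\ge2$ colors. Every color meets some $K$, so
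\[4\le h-q\le\sum_K\bigl(d_K-2(d_K-2)\bigr)\le2k.\]
Hence $k\ge2$, and \eqref{eq:mred} gives $3(n_1+k)\le2(m+n_1)\le2k-2+3n_1$, a contradiction.
\end{proof}

\begin{lem}\label{lem:greedy}
Let $R$ be a rainbow graph with $\mu$ edges. If every edge of every unused color meets $V(R)$, then
\[\sum_{C\text{ unused}}\frac{|C|+1}2\le2|R|+q-2\mu.\]
In particular, $2h\le2|R|+q$.
\end{lem}

\begin{proof}
A used color has at least two vertices in $V(R)$, and an unused color $C$ has at least $|C|-\alpha(C)\ge(|C|+1)/2\ge2$. On the other hand, $\sum_{x\in V(R)}d(x)\le2|R|+q$.
\end{proof}

For $U\subset T$, call a set $X$ of colors {\it $U$-good} if there are pairwise disjoint sets $R_C\subset V(C)\setminus U$ with $|R_C|=\alpha(C)+1$ for $C\in X$. Each $R_C$ contains an edge of $C$. So there is a rainbow matching that avoids $U$ and uses exactly the colors in $X$.

\begin{lem}\label{lem:Hall}
Let $\cA$ be a set of colors and $X\ne\cA$ a maximal $U$-good subset of $\cA$. Then there is a set $Y$ with $\cA\setminus X\subset Y\subset\cA$ such that
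\begin{equation}\label{eq:Hall}
|V(Y)\setminus U|\le\sum_{C\in Y}\alpha(C)+|X\cap Y|,
\end{equation}
and either $Y=\cA$ or $\iota(Y)=1$. If $U=\emptyset$, then $|Y|\ge2$.
\end{lem}

\begin{proof}
The function $g(Y)=|V(Y)\setminus U|-\sum_{C\in Y}(\alpha(C)+1)$ is submodular. By Hall's theorem, a set is $U$-good exactly when $g\ge0$ on all its subsets. So each $C\in\cA\setminus X$ lies in a set $Y_C\subset X\cup\{C\}$ with $g(Y_C)\le-1$. Form the union $Y$ of these sets one at a time. Each new set meets the earlier union in a subset of $X$, so $g$ decreases by at least 1 at each step. Thus $g(Y)\le-|Y\setminus X|$, which is \eqref{eq:Hall}.

Enlarge $Y$ within $\cA$ to a maximal set satisfying \eqref{eq:Hall}. A color in $\cA\setminus Y$ then has at least two vertices outside $V(Y)$, and so forces $\iota(Y)=1$ by Lemma \ref{lem:reduced}$(iii)$. The last statement holds because $|C|>\alpha(C)$.
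\end{proof}

\section{Proof of the sufficiency in Theorem \ref{thm:main1}}\label{sec:proof1}

Let $G$ be a $\frac32$-tough graph of order at least three with no 2-factor. We have to find all six listed graphs as induced subgraphs of $G$. Take the frame of Lemma \ref{lem:frame} with $t=\frac32$.

The star requires only a count of the kind customary for star-free graphs (compare \cite{AEFOS,OT}). If $G$ were $K_{1,4}$-free, then Lemma \ref{lem:frame}$(ii)$ with $\kappa=3$ would contradict \eqref{eq:3m}.

By Lemmas \ref{lem:frame}$(i)$ and \ref{lem:reduced}, it remains to find the five linear forests in a reduced $\frac32$-frame $F$.

\begin{cla}\label{cla:n}
$n\ge h+4\ge8$, and $n\ge h+5$ if $q\ge1$.
\end{cla}

\begin{proof}
Applying \eqref{eq:one} to the set of all colors gives $n\ge h+2+\nu$. By Lemma \ref{lem:h}, this suffices unless $\nu=1$. In that case $n\ge3(h-1)\ge h+5$.
\end{proof}

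\begin{cla}\label{cla:matching}
There is a rainbow $4P_2$.
\end{cla}

\begin{proof}
Suppose not. Then every $\emptyset$-good set has at most three colors.

\Case{1} $q\le1$.

Apply Lemma \ref{lem:Hall} with $U=\emptyset$ to the set $\cA$ of all colors. For $C\in Y$, let $I_C$ be any maximum independent set. Since $h+|X\cap Y|=|Y|+|X|\le|Y|+3$, the inequalities \eqref{eq:many} and \eqref{eq:Hall} give
\begin{equation}\label{eq:case1}
3\iota+(A-|Y|)+(A-|J|)\le1+q\le2.
\end{equation}
Hence $\iota=0$ and $Y=\cA$. Claim \ref{cla:n} and \eqref{eq:Hall} now give $h+4+q\le n\le A+3$. By \eqref{eq:case1}, we conclude that $A-h=1+q$ and $|J|=A$.

The first equality shows that at least $h-1-q\ge3$ colors are complete graphs. The second shows that the sets $I_C$ are pairwise disjoint, however they are chosen. Any vertex of a complete color can serve as its set $I_C$. So the complete colors are disjoint from each other and from the sets $I_C$ of the other colors. This gives $n\ge A+6$, a contradiction.

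\Case{2} $q\ge2$.

Let $\cA$ be the set of colors of order 3, which are triangles, and let $X$ be a maximal $\emptyset$-good subset of $\cA$. Extend a rainbow matching using $X$ to a maximal rainbow matching, with $\mu\le3$ edges. No further triangle is used, by the maximality of $X$. Let $a=|\cA\setminus X|$, and let $b$ be the number of unused colors of order at least 5. Lemmas \ref{lem:greedy} and \ref{lem:h} give
\[2a+3b\le6+q\quad\text{and}\quad a+b=h-\mu\ge q+1.\]
Thus $b\le4-q\le2$ and $a\ge1$.

Take $Y$ from Lemma \ref{lem:Hall}. As $|V(Y)|\le|Y|+|X\cap Y|<3|Y|$, two triangles in $Y$ meet. So we can apply \eqref{eq:one} with $|J|\le|Y|-1$. Using $|Y|=a+|X\cap Y|$, we get
\[3\iota\le h-3-a=\mu+b-3\le2.\]
Hence every $x\in T\setminus V(Y)$ has $d(x)=1$, and there are at most $h-|Y|$ such vertices by Lemma \ref{lem:reduced}$(iii)$. Therefore $n\le h+|X\cap Y|\le h+3$, contrary to Claim \ref{cla:n}.
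\end{proof}

\begin{cla}\label{cla:others}
There are a rainbow $P_3\cup2P_2$ and a rainbow $P_4\cup P_2$.
\end{cla}

\begin{proof}
Suppose that there is no rainbow $P_3\cup2P_2$. Let $e_1,\dots,e_4$ be any rainbow matching, with colors $C_1,\dots,C_4$ and vertex set $U$. If $C_i$ met $U\setminus e_i$, then, being connected, it would have an edge with exactly one end in $U\setminus e_i$. Replacing $e_i$ by this edge would give a rainbow $P_3\cup2P_2$. So $C_i$ misses $U\setminus e_i$, for every $i$ and every such matching.

We may therefore replace $e_1$ by any edge of $C_1$, and assume that $e_1$ contains a vertex $z$ of another color $C$. Then $C\notin\{C_2,C_3,C_4\}$. Add an edge $zw$ of $C$ with $w\notin e_1$, and remove one of $e_2,e_3,e_4$, namely the one containing $w$ if there is one. The result is a rainbow $P_3\cup2P_2$, a contradiction.

Next suppose that there is no rainbow $P_4\cup P_2$. By Lemma \ref{lem:path}, there is a rainbow path $x'xyy'$, say with colors $C_1,C_2,C_3$ in this order. Lemmas \ref{lem:greedy} and \ref{lem:h} give $2h\le8+q\le h+4$, so $h=4$ and $q=0$. Hence $y\notin V(C_1)$ and $x\notin V(C_3)$, and the fourth color $C_4$ contains neither $x$ nor $y$. Every edge of $C_4$ meets $\{x',y'\}$, so $C_4$ is a triangle containing both $x'$ and $y'$ by Lemma \ref{lem:reduced}$(i)$. This holds for all distinct $x'\in N_{C_1}(x)$ and $y'\in N_{C_3}(y)$. Thus $C_4$ contains both neighborhoods, and they are disjoint because $q=0$. This gives $|C_4|\ge4$, a contradiction.
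\end{proof}

By \eqref{eq:lift}, the frame $F$ has induced copies of
\[4P_4,\qquad P_7\cup2P_4\cup(n-7)P_1,\qquad P_{10}\cup P_4\cup(n-6)P_1.\]
If $n\ge9$, these contain all five forests of the theorem. If $n=8$, they contain the first three. In that case the next claim gives induced copies of $P_{13}\cup3P_1$ and $2P_7\cup2P_1$, which contain the other two.

\begin{cla}
If $n=8$, then there are a rainbow $P_5$ and a rainbow $2P_3$.
\end{cla}

\begin{proof}
By Claim \ref{cla:n} and Lemma \ref{lem:h}, we have $h=4$ and $d(x)=2$ for all $x\in T$, so $m=1$. If two triangles met, then \eqref{eq:one} applied to them would give $9\le2+5+1$. So at most two colors are triangles. The orders of the colors sum to 16. Hence there are disjoint triangles $C_1,C_2$ and colors $C_3,C_4$ of order 5, and $C_3$ and $C_4$ share exactly the two vertices $f,g$ outside the triangles.

If $C_3$ or $C_4$ contained all vertices of a triangle $C_1$ or $C_2$, then deleting the four neighbors of $f$ and $g$ from $F$ would leave four components. This is impossible as $1+4<6$. So we may assume that $V(C_1)\cap V(C_4)=\{u\}$ and $V(C_2)\cap V(C_3)=\{v\}$.

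Choose distinct $y\in N_{C_4}(u)$ and $z\in N_{C_3}(v)$. Then choose $u'\in V(C_1)\setminus\{u,z\}$ and $v'\in V(C_2)\setminus\{v,y\}$. The paths $u'uy$ and $v'vz$ form a rainbow $2P_3$.

If $v$ has a neighbor $a\in V(C_1)$ in $C_3$, then $v'vauy$ is a rainbow $P_5$, with colors $C_2,C_3,C_1,C_4$. The case where $u$ has a neighbor in $V(C_2)$ in $C_4$ is symmetric. Otherwise $N_{C_3}(v)=N_{C_4}(u)=\{f,g\}$, and $v'vfuu'$ is a rainbow $P_5$.
\end{proof}

The sufficiency in Theorem \ref{thm:main1} is now proved. \qed

\section{Proof of the upper bounds in Theorem \ref{thm:main2}}\label{sec:proof2}

Let $G$ be a $t$-tough graph of order at least three with no 2-factor.

First suppose that $G$ is $K_{1,r}$-free, where $r\ge5$, and that $\eps<\frac2{r-1}$. Then $G$ is 4-connected, so the frame of Lemma \ref{lem:frame} satisfies $2|T^-|\le(r-1)m$. Hence $\eps(|T^-|+\nu)\le m+\nu$, contrary to \eqref{eq:all}. This proves the inequality in $(ii)$.

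Now let $H$, $N$, $p$ and $j$ be as in $(iii)$, so that $p\ge13$. Suppose that $G$ is $H$-free and
\begin{equation}\label{eq:eps}
\eps<\frac j{jp+1}<\frac1p\le\frac1{13}.
\end{equation}
By Lemmas \ref{lem:frame} and \ref{lem:reduced}, there is an $H$-free reduced $t$-frame $F$. Lemma \ref{lem:h} and \eqref{eq:mred} give $q\le h-6$ and $m\ge2$.

\begin{cla}\label{cla:six}
For each $c\in\{1,2,3\}$ there is a rainbow $P_{c+1}\cup(6-c)P_2$.
\end{cla}

\begin{proof}
Suppose not, and let $Q$ be a rainbow $P_{c+1}$, which exists by Lemma \ref{lem:path}. Add disjoint edges of new colors to $Q$ for as long as possible. The resulting graph has at most $11-c$ vertices. Lemma \ref{lem:greedy} and $q\le h-6$ then give $h\le16-2c$.

Let $U=V(Q)$, let $\cA$ be the set of colors not used by $Q$, and let $X$ be a maximal $U$-good subset of $\cA$. Then $|X|\le5-c<|\cA|$. Take $Y$ from Lemma \ref{lem:Hall}, and put $i=|X\cap Y|$ and $\ell=|X\setminus Y|$. We apply \eqref{eq:many} with maximum independent sets; note that $|Y|\ge3$ if $\iota=0$. Since $|V(Y)|\le A+i+c+1$ and $|J|\le A$, we get
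\[t\iota+(1-\eps)A\le h-4+\eps(i+c+1).\]
Using $A\ge|Y|=h-c-\ell$ and $i\le5-c-\ell$, we obtain
\[2\iota+4-c-\ell\le\eps(h+i+1-\ell+\iota)\le\eps(22-3c-2\ell+\iota).\]
If $\iota=0$, then $\ell=0$, and so $4-c\le\eps(22-3c)\le13\eps(4-c)$. If $\iota=1$, then $z=c+\ell\le5$ satisfies $6-z\le\eps(22-2z)\le12\eps(6-z)$. Both conclusions contradict \eqref{eq:eps}.
\end{proof}

By Claim \ref{cla:six} and \eqref{eq:lift}, we have $n\ge12$, and $F$ has induced copies of the three forests in \eqref{eq:three}. So $H$ is not $n$-admissible, whence $n\le N+1$. Thus $n+2\le5p+11\le6p$ and $\eps(n+2)<6$.

If $\nu\ge2$, then $\eps(n+\nu)<4+\nu$, contrary to \eqref{eq:all}. Hence $\nu=1$, and \eqref{eq:all} forces $m=2$. By Lemma \ref{lem:h} and \eqref{eq:mred}, we have $q=0$, $h=6$ and $n_1=0$, and five of the colors are pairwise disjoint. Every vertex of $T$ lies in two colors, so these five partition $T$. In particular $n$ is odd, and $n\le N$.

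If $j=5$, then \eqref{eq:all} gives $5\le\eps(n+1)\le\eps(5p+1)$, contrary to \eqref{eq:eps}. If $j\le4$, let $Y$ consist of the $j$ smallest of the five colors. Then $|V(Y)|\le jp$, since otherwise $n>jp+(5-j)(p+2)=N$. Also $\iota(Y)=1$. Applying \eqref{eq:many} with one-vertex sets $I_C$ gives
\[2t(j+1)\le4+2\eps jp+2(t-1)j,\]
that is, $j\le\eps(jp+1)$. This again contradicts \eqref{eq:eps}, and the upper bound in $(iii)$ follows.

Since $\tau$ does not increase on passing to induced subgraphs, the two upper bounds also prove the ``if'' part of $(i)$. \qed

\section{Examples of tough graphs with no 2-factor}\label{sec:ex}

Let $M$ be a multigraph with $h=2s+2\ge4$ vertices and $n$ edges, in which all degrees are odd and at least 3. Let $F(M)$ be the frame with $T=E(M)$ whose colors are the complete graphs on the sets of edges at the vertices of $M$. Thus each vertex $u$ of $M$ becomes a clique, and each edge $x=uv$ becomes a path $x_uxx_v$ between two cliques. Let $G(M)$ be the join of $F(M)$ with a complete graph on a set $S$ of $s$ vertices. Then $\eta(S,T)=2s-h=-2$, so no spanning subgraph of $G(M)$ has a 2-factor. The examples in \cite{BS} arise in this way from stars with multiple edges, and the construction in \cite{Shan} is patterned on $M=K_h$.

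A triangle-free induced subgraph of $G(M)$ that is not a star avoids $S$. It therefore lies in a {\it skeleton}, by which we mean a subgraph induced by $T$ and two vertices of each clique. A skeleton has maximum degree at most 2, and it has $n+2h$ vertices and $3h$ edges. So exactly $n-h$ of its components are paths. A component meeting $c$ cliques is $P_{3c+1}$ or $C_{3c}$, and these cliques follow a path or a cycle of $M$, respectively.

When a set $W$ is deleted, we call $x\in T$ {\it broken} if $W$ contains $x$ or one of its two neighbors in $F(M)$, and {\it isolated} if $\{x\}$ is a component. The components not of this form are {\it proper}. For a proper component $K$, let $Z(K)$ be the set of vertices of $M$ whose cliques meet $K$. These sets are disjoint, and every edge of $M$ leaving $Z(K)$ is broken. Suppose that $G(M)-W$ is disconnected, with $b$ broken edges, $i$ isolated edges and $k$ proper components. Then $S\subset W$, every $Z(K)$ is nonempty, and
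\begin{equation}\label{eq:W}
|W|\ge s+b+i,\qquad b\ge i,\qquad\omega(G(M)-W)=i+k.
\end{equation}

\subsection*{Stars with multiple edges}

Let $M$ have a center $z$ and leaves $1,\dots,2s+1$, where leaf $i$ is joined to $z$ by an odd number $p_i\ge5$ of edges. Assign to each edge $x$ a two-element set $\sigma(x)\subset S$, so that each vertex of $S$ lies in $\sigma(x)$ for at least four edges $x$. Let $G(M,\sigma)$ be obtained from $F(M)$ by adding $S$ and making each set $\{x,x_z\}\cup\sigma(x)$ a clique. We say that $S'\subset S$ {\it covers} leaf $i$ if $\sigma(x)\subset S'$ for all but at most one of the edges $x$ at $i$.

\begin{lem}\label{lem:star}
Let $\eps>0$. Suppose that
\[|S'|\ge2-\eps+\sum_{i\in I}(1-\eps p_i)\]
whenever $I$ is a nonempty set of leaves covered by $S'$. Then $G(M,\sigma)$ is $(2-\eps)$-tough.
\end{lem}

\begin{proof}
Let $W$ disconnect the graph, and put $S'=S\cap W$. Let $w-1$ components miss the clique of $z$. There are at most $w$ components, so $w\ge2$, and it suffices to show that $|W|\ge(2-\eps)w$. We assign vertices of $W$ to the $w-1$ components as follows.
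\begin{enumerate}[(a)]
\item A component meeting $S$ receives $x_z$ for every edge $x$ such that $\sigma(x)$ meets it.
\item An isolated edge $x$ receives its two neighbors in $F(M)$. Here $\sigma(x)\subset S'$.
\item Any other component meets the clique of exactly one leaf $i$. For each non-isolated edge $x$ at $i$, it receives one vertex of $W\cap\{x,x_i\}$ if possible. Otherwise $x$ lies in the component, so $\{x_z\}\cup\sigma(x)\subset W$, and it receives $x_z$.
\end{enumerate}
No vertex is assigned twice. If no edge is isolated, then each component receives at least four vertices, and $|W|\ge4(w-1)\ge2w$. So assume that some edge is isolated, whence $|S'|\ge2$.

A component receiving fewer than two vertices is of type (c), and its leaf has exactly one non-isolated edge. Let $I$ be the set of these leaves. They are covered by $S'$, and $w\ge1+\sum_{i\in I}p_i$. The assumed inequality holds also for $I=\emptyset$, so $|S'|\ge2+|I|-\eps w$. Therefore $|W|\ge|S'|+2(w-1)-|I|\ge(2-\eps)w$.
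\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main2}$(iii)$]
Let $M_N$ have $j$ leaves of degree $p$ and $5-j$ leaves of degree $p+2$. Here $s=2$, and we take $\sigma(x)=S$ for all $x$. For $\eps=j/(jp+1)$ we have $\eps p<1<\eps(p+2)$, so
\[\sum_{i\in I}(1-\eps p_i)\le j(1-\eps p)=\eps\]
for every $I$. By Lemma \ref{lem:star}, the graph $G(M_N,\sigma)$, and hence $G(M_N)$, is $(2-\eps)$-tough.

In a skeleton of $G(M_N)$, only the component through the clique of $z$ can meet more than one clique. So each skeleton is one of the forests \eqref{eq:three} with $n=N$, or is $C_6\cup4P_4\cup(N-10)P_1$. As $P_5\cup P_1$ is induced in $P_7$, every induced linear forest of $G(M_N)$ is $N$-admissible. Thus $G(M_N)$ is $H$-free.
\end{proof}

\begin{proof}[Proof of the equality in Theorem \ref{thm:main2}$(ii)$ for $r\ge22$]
Let $\Delta=r-1\ge21$, and let $s$ be a large multiple of 4. Put
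\[L=2s+1,\qquad n=4L+\tfrac12(\Delta-16)(s-4)-1,\qquad\theta=\frac nL,\qquad\eps=\frac{s+3}n.\]
Then $n$ is odd. As $s\to\infty$, we have $\theta\to\Delta/4>5$ and $\eps\to2/\Delta$.

Let $\pi_i$ be the largest integer with $\pi_i\le i\theta$ and $\pi_i\equiv i\pmod2$, and put $p_i=\pi_i-\pi_{i-1}$. This sequence has period $L$, and $p_1+\dots+p_L=n$. The sum of any $\ell$ consecutive terms differs from $\ell\theta$ by less than 2. In particular, each $p_i$ is odd and at least 5. Let $M$ have leaf degrees $p_1,\dots,p_L$.

Let $S=\mathbb Z_s$ and $Q_i=\lfloor i/2\rfloor+\{0,1,2,3\}\subset S$. Assign to four edges at leaf $i$ the four pairs of a 4-cycle on $Q_i$. So far the vertices $0,1,2,3$ occur 18 times each, and the others 16 times each. To the remaining $n-4L$ edges assign pairs from a fixed perfect matching on $S\setminus\{0,1,2,3\}$, using each pair at most $\Delta-16$ times. Every neighborhood in $G(M,\sigma)$ is then a union of at most $\Delta$ cliques, so the graph is $K_{1,r}$-free.

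Give leaf $i$ the weight $1-\eps p_i$. This is positive for large $s$, since $\eps\theta\to\frac12$. By Lemma \ref{lem:star}, it suffices to show that if $S'$ covers some leaf, then the leaves it covers have total weight at most $|S'|-2$. If $S'=S$, the total is $L-\eps n=s-2$. Otherwise, split $S'$ into maximal cyclic intervals. If $S'$ covers $i$, then $Q_i$ lies in one of them. An interval with $a\ge4$ elements contains $Q_i$ for $\ell\le2(a-3)+1$ cyclically consecutive leaves $i$. As $\eps\theta>\frac12$, these leaves have total weight at most
\[\ell(1-\eps\theta)+2\eps\le\frac{\ell+1}2\le a-2.\]
Summing over these intervals gives the required bound. Letting $s\to\infty$, we get $\tau(K_{1,r})\ge2-2/\Delta$.
\end{proof}

\subsection*{Complete graphs}

\begin{proof}[Proof of the ``only if'' part of Theorem \ref{thm:main2}$(i)$]
Consider \eqref{eq:W} for $M=K_h$ with $h\ge6$ even. We have $|W|\ge2+2i$, which is at least $2(i+k)$ if $k\le1$. If $k\ge2$, then also $|W|\ge b\ge k(h-1)/2$. Hence $i+k\le|W|(\frac12+\frac2{h-1})$ in both cases, and $t(G(K_h))\to2$. We saw above that $t(G(M_N))\to2$ as well.

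Suppose that $\tau(H)<2$ and that $H$ is not a star. By Theorem \ref{thm:Shan}, $H$ is triangle-free. So for large $h$ and $N$, it is an induced subgraph both of a skeleton of $G(K_h)$ and of a skeleton of $G(M_N)$. The former has no $C_6$, and the latter has no other cycle. Hence $H$ is an induced linear forest of $G(M_N)$, and so it is admissible.
\end{proof}

\subsection*{A $K_{1,5}$-free example}

The next lemma gives the equality for $r=5$ and so finishes the proof of Theorem \ref{thm:main2}.

\begin{lem}\label{lem:K15}
There is a $\frac32$-tough $K_{1,5}$-free graph of order $195$ with no $2$-factor.
\end{lem}

\begin{proof}
Take the {\it points} of $\mathbb Z_{12}$ and twenty {\it triples}: the twelve sets $\{a,a+1,a+2\}$ and two copies of each of the four sets $\{a,a+4,a+8\}$. Let $M$ be their incidence graph. Points have degree 5 and triples have degree 3, so $h=32$, $n=60$ and $s=15$.

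A partition of the points into two nonempty classes splits at least four triples. Indeed, it splits five if one class is a single point, and otherwise it splits at least four of the sets $\{a,a+1,a+2\}$. It follows that
\begin{itemize}
\item[$(*)$] at least four edges leave any nonempty set $Z\subset V(M)$ that misses a point, unless $Z$ is a single triple.
\end{itemize}

Divide the edges into 15 groups of four so that the three edges at each triple lie in different groups. Index the groups by $S$, and let $v(x)\in S$ be the index of the group of $x$. Let $x'$ be the neighbor of $x$ in the clique of its triple. Form $G$ from $F(M)$ by adding $S$ and joining each $v(x)$ to $x$ and $x'$. Then $G$ is a spanning subgraph of $G(M)$. Every neighborhood is a union of at most four cliques, so $G$ is $K_{1,5}$-free.

Let $G-W$ be disconnected. Give each edge $x=uv$ of $M$ the charge $2|W\cap\{x_u,x,x_v\}|$. Add $\frac12$ if $v(x)\in W$, and subtract 3 if $x$ is isolated. The total charge is $2|W|-3i$, where $i$ counts the isolated edges. So it suffices to pass charge at least 3 to every proper component without overdrawing any edge. We use the following rules.
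\begin{enumerate}[(a)]
\item If $x$ is not broken and $v(x)\in W$, then $x$ sends $\frac12$ to its own component.
\item If $x$ is broken and $v(x)\notin W$, then $x$ sends $\frac34$ to each proper component $K$ such that $v(x)\in V(K)$ or $Z(K)$ contains an end of $x$.
\item If $x$ is broken and $v(x)\in W$, then for each end $u$ it sends $\frac34$ to the component $K$ with $u\in Z(K)$, if there is one. If $x'\notin W$, it sends a further $\frac34$ to the component of $x'$.
\end{enumerate}
In (b) there are at most three recipients, and the charge is at least 4 unless $|W\cap\{x_u,x,x_v\}|=1$. In that case the charge is 2, and there are at most two recipients because $v(x)$ is still connected to $x_u$ or $x_v$. In (c) the charge is at least $\frac52$, unless $x$ is isolated, when it is $\frac32$ and $x'\in W$. So no edge is overdrawn. Let $K$ be a proper component.

\Case{1} $Z(K)$ misses a point.

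By $(*)$, we may assume that $Z(K)$ is empty or is a single triple. If $K$ contains a vertex of $S$, then the four edges of its group are broken, and each sends $\frac34$ to $K$. Otherwise $K$ contains some $x'$, and $v(x)\in W$. Then $x$ sends $\frac32$ to $K$, and the other two edges at its triple send at least $\frac34$ each.

\Case{2} $Z(K)$ contains all points.

Now every unbroken edge lies in $K$, and every broken edge sends at least $\frac34$ to $K$. Let $K'$ be another component. If $K'$ contains a vertex of $S$, then the four edges of its group are broken, and we are done. Otherwise $K'$ contains $x$ or $x'$ for some edge $x$, and $v(x)\in W$. The other three edges in the group of $x$ send at least $\frac32$ to $K$ in total. If the triple of $x$ is in $Z(K)$, then $x$ is isolated and sends $\frac32$ to $K$. If not, then the three edges at this triple are broken and send at least $\frac94$ to $K$.
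\end{proof}

\subsection*{An example of order 25}

Let $M^*$ have the vertices $u_1,u_2,u_3,u_4$, the single edges $u_1u_4$ and $u_2u_3$, and the double edges $u_1u_3$, $u_2u_4$ and $u_3u_4$. Its degrees are $3,3,5,5$, so $s=1$ and $|G(M^*)|=25$.

\begin{lem}\label{lem:25}
The graph $G(M^*)$ is $\frac32$-tough.
\end{lem}

\begin{proof}
By \eqref{eq:W}, it suffices to show that $b+(b-i)\ge3k-2$. This is clear for $k\le1$, as then $b\ge i\ge1$. If $Z(K)$ is a single vertex, then all edges at this vertex are broken, and at least one of them is not isolated. Every edge cut of $M^*$ has at least four edges, except the cuts of size 3 around $u_1$ and $u_2$. This settles $k=2$. If $k=3$, then two sets $Z(K)$ are single vertices. Any two vertices together meet at least six edges, so $b\ge6$ and $b-i\ge1$. If $k=4$, then $b=8$ and $b-i\ge2$.
\end{proof}

\begin{proof}[Proof of the necessity in Theorem \ref{thm:main1}]
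Suppose that every $\frac32$-tough $H$-free graph of order at least three has a 2-factor. If $H$ is a star, then it is an induced subgraph of $K_{1,4}$ by Lemma \ref{lem:K15}. Otherwise $H$ is admissible by Theorem \ref{thm:main2}$(i)$, and so it is a $2P_5$-free linear forest. By Lemma \ref{lem:25}, it is an induced subgraph of a skeleton of $G(M^*)$.

Such a skeleton has four path components. Each of its cycles meets at least two of the four cliques, so it has at least as many components $P_1$ as cycles. Moreover, every induced linear forest of $C_{3c}\cup P_1$ has an induced copy in $P_{3c+1}$. Going through the partitions of 4, we see that $H$ is an induced subgraph of one of
\[4P_4,\quad P_7\cup2P_4\cup P_1,\quad P_{10}\cup P_4\cup2P_1,\quad P_{13}\cup3P_1,\quad2P_7\cup2P_1.\]
The first three are on our list. For the other two, give each path $P_a$ the weight $a+1$. A linear forest has an induced copy in $P_a$ exactly when its components have total weight at most $a+1$.

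Let $L$ be a $2P_5$-free induced subgraph of $P_{13}$. If some components of $L$ have total weight $w\in\{3,4,5\}$, then $L$ is induced in $P_{13-w}\cup P_{w-1}$. Otherwise $L$ consists of at most one $P_1$ and at most one path of order between 5 and 10. So in the fourth case $H$ is an induced subgraph of
\[P_{10}\cup P_2\cup3P_1,\quad P_9\cup P_3\cup3P_1\quad\text{or}\quad P_8\cup P_4\cup3P_1.\]
The middle graph is on our list, and the other two are induced in $P_{10}\cup P_4\cup2P_1$.

In the fifth case, $H$ meets one of the two copies of $P_7$ in a $P_5$-free graph. By the same argument with weights, this graph is induced in $2P_3$ or in $P_4\cup P_2$. Hence $H$ is an induced subgraph of $P_7\cup2P_3\cup2P_1$ or of $P_7\cup P_4\cup P_2\cup2P_1$, and the latter is induced in $P_7\cup2P_4\cup P_1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AEFOS} R.~E.~L. Aldred, Y.~Egawa, J.~Fujisawa, K.~Ota and A.~Saito, The existence of a 2-factor in $K_{1,n}$-free graphs with large connectivity and large edge-connectivity, {\it J. Graph Theory} 68 (2011), 77--89.

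\bibitem{BKKV} D.~Bauer, G.~Y. Katona, D.~Kratsch and H.~J. Veldman, Chordality and 2-factors in tough graphs, {\it Discrete Appl. Math.} 99 (2000), 323--329.

\bibitem{BS} D.~Bauer and E.~Schmeichel, Toughness, minimum degree, and the existence of 2-factors, {\it J. Graph Theory} 18 (1994), 241--256.

\bibitem{Chvatal} V.~Chv\'atal, Tough graphs and Hamiltonian circuits, {\it Discrete Math.} 5 (1973), 215--228.

\bibitem{Diestel} R.~Diestel, {\it Graph Theory}, 5th edition, Springer, 2017.

\bibitem{EJKS} H.~Enomoto, B.~Jackson, P.~Katerinis and A.~Saito, Toughness and the existence of $k$-factors, {\it J. Graph Theory} 9 (1985), 87--95.

\bibitem{GJS} E.~Grimm, A.~Johnsen and S.~Shan, Existence of 2-factors in tough graphs without forbidden subgraphs, {\it Discrete Math.} 346 (2023), 113578.

\bibitem{KS} J.~Kanno and S.~Shan, Vizing's 2-factor conjecture involving toughness and maximum degree conditions, {\it Electron. J. Combin.} 26(2) (2019), Paper 2.17.

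\bibitem{OT} K.~Ota and T.~Tokuda, A degree condition for the existence of regular factors in $K_{1,n}$-free graphs, {\it J. Graph Theory} 22 (1996), 59--64.

\bibitem{Sanka} M.~Sanka, Forbidden subgraphs and 2-factors in 3/2-tough graphs, {\it J. Graph Theory} 103 (2023); arXiv:2110.01281.

\bibitem{Shan} S.~Shan, Triangle-free graphs of toughness approaching two without a 2-factor, arXiv:2608.14500 (2026).

\bibitem{Tutte} W.~T. Tutte, The factors of graphs, {\it Canad. J. Math.} 4 (1952), 314--328.

\bibitem{XZ} L.~Xu and B.~Zhou, Toughness and existence of 2-factors, arXiv:2310.10183 (2023).

\end{thebibliography}

\end{document}
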